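# On the pion decay constant at two loops with virtual photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pion decay constant $f_\pi$ is extracted from $\pi\to\mu\nu(\gamma)$ after removing a radiative correction. In Chiral Perturbation Theory, the part of this correction that is independent of the lepton mass is known at one loop only. We determine its pion mass dependence at the next order, $e^2p^4$, together with that of the axial current correlator and of the neutral pion decay constant. All chiral logarithms are fixed by next-to-leading order couplings, and one analytic term remains free in each quantity. With present estimates of the couplings, the double and single logarithms nearly cancel in $f_\pi$.

## 1. Introduction

In pure QCD, the constant $f_\pi=\sqrt2F_\pi$ is defined by $\langle0|\bar u\gamma_\mu\gamma_5d|\pi^-(p)\rangle=ip_\mu f_\pi$. Its value follows from the width [1–4]

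$$
\Gamma(\pi\to\ell\nu(\gamma))=\Gamma^{(0)}\Big\{1+\frac\alpha\pi\Big[\ln\frac{M_Z^2}{m_\rho^2}-\frac32\ln\frac{m_\rho}{M_+}+\mathcal F\Big(\frac{m_\ell}{M_+}\Big)-C_1\Big]+\Delta_\ell\Big\}.\tag{1}
$$

Here $M_+$ is the charged pion mass, $\Gamma^{(0)}\propto f_\pi^2$ is the uncorrected width, and $\mathcal F$ is the point-like function of Ref. [1]. The term $\Delta_\ell$ collects structure dependent contributions that vanish as $m_\ell\to0$.

Knecht et al. [2] evaluated $C_1$ at one loop in Chiral Perturbation Theory (ChPT). Gasser and Zarnauskas [5] related this result to the correlator of two axial currents, in which photons turn the pion pole into a branch point. They also found that $f_\pi$ moves by 0.4 MeV if it is defined at the charged instead of the neutral pion mass.

At order $e^2p^4$, Cirigliano and Rosell [3,4] calculated $\Delta_\ell$. They omitted the terms independent of $m_\ell$, which cancel in the ratio of the electron and muon widths. These terms do not cancel in $f_\pi$.

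On the lattice, the lepton universality ratios are now accessible [6], and the correction to the width itself has been extrapolated with the one-loop logarithm [7]. The electromagnetic correction to the neutral pion decay constant is likewise estimated at one loop [8]. By contrast, $f_\pi$ in pure QCD is known to three loops [9].

The purpose of this Letter is to supply the missing two-loop logarithms. The main result is Eqs. (25) and (26).

## 2. The effective Lagrangian

We use the two-flavour theory of Knecht and Urech [10], with the leptonic terms of Ref. [2]. We work to first order in $e^2$ and put $m_u=m_d$ until Section 8. The calculation is done in Euclidean space with $d=4-2\epsilon$ and $F=1$, where $F$ is the decay constant in the chiral limit.

Let $U=(\sigma,\vec\pi)$ be a unit vector, $\rho=\vec\pi^{\,2}$, $\phi=(\pi_1+i\pi_2)/\sqrt2$ and $D_\mu\phi=(\partial_\mu-ieA_\mu)\phi$. The leading Lagrangian and axial current are

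$$
\begin{aligned}
\mathcal L&=\tfrac12(D\vec\pi)^2+\tfrac12\sum_bm_b^2\pi_b^2+\tfrac18\rho(M^2-\partial^2)\rho+\tfrac18\rho(\partial\rho)^2+\tfrac1{16}M^2\rho^3+\dots,\\
\vec j_\mu&=\big(1-\tfrac12\rho-\tfrac18\rho^2\big)D_\mu\vec\pi+\big(\tfrac12+\tfrac14\rho\big)\vec\pi\,\partial_\mu\rho+\dots
\end{aligned}\tag{2}
$$

The masses are $m_b^2=M^2+\Delta_b$, with $\Delta_1=\Delta_2=\Delta=2e^2ZF^2$ and $\Delta_3=0$. In these variables the coupling $Z$ generates no vertex [10].

At next-to-leading order we need

$$
\begin{aligned}
&-l_1(\nabla U\!\cdot\!\nabla U)^2-l_2(\nabla_\mu U\!\cdot\!\nabla_\nu U)^2\\
&+e^2\Big\{\big[\tfrac k2-2k_2(\pi_1^2+\pi_2^2)\big](\nabla U)^2-(2k_3-k_4)\mathcal A^2-(2k_3+k_4)\mathcal V^2\Big\},
\end{aligned}\tag{3}
$$

where $k=\frac{20}9(k_1+k_2)$, $\mathcal A=\sigma\nabla\pi_3-\pi_3\nabla\sigma$ and $\mathcal V=\pi_1\nabla\pi_2-\pi_2\nabla\pi_1$. The derivative $\nabla$ includes the axial source.

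The coupling $l_4$ adds $l_4M^2D_\mu\vec\pi$ to the current, and $k_9$ multiplies the charged current by $1+2e^2k_9$. The couplings $l_3,k_5,\dots,k_8$ enter our calculation only through the pion masses. We come to $l_5,l_6$ and to the leptonic combination $X=4(X_3-X_2)$ below.

Each coupling is written as $c=c^r+\beta\lambda$, with

$$
\lambda=\frac{\mu^{-2\epsilon}}N\Big[-\frac1{2\epsilon}-\frac12\big(\ln4\pi+\Gamma'(1)+1\big)\Big],\qquad N=16\pi^2,\qquad c^q\equiv Nc^r .
$$

The published values of $\beta$ are [2,10,11]

| $l_1$ | $l_2$ | $l_3$ | $l_4$ | $l_6$ | $k$ | $k_2$ | $k_3$ | $k_4$ | $X$ |
|---|---|---|---|---|---|---|---|---|---|
| $\frac13$ | $\frac23$ | $-\frac12$ | $2$ | $-\frac13$ | $4Z-3$ | $2Z$ | $-\frac34$ | $2Z$ | $-9$ |

We take $f_\pi$ to be the decay constant of pure QCD with the same $F$, at a pion mass equal to the physical neutral mass $M_0$. Results are expressed through

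$$
L=\ln\frac{M_0^2}{\mu^2},\qquad \zeta=\frac{M_0^2}{NF_\pi^2},\qquad \Delta_\pi=M_+^2-M_0^2,\qquad Z_\pi=\frac{\Delta_\pi}{2e^2F_\pi^2}.\tag{4}
$$

## 3. Two questions

Consider the correlator $A_e^{\mu\nu}$ of two charged axial currents, with gauge parameter $\xi$. At one loop and at $d=4$, its leading singularity is, in Minkowski space [5],

$$
A_e^{\mu\nu}=\frac{p^\mu p^\nu\,\kappa_1^2}{M_+^2\,(1-p^2/M_+^2)^{1+e^2g_1}}+\dots,\qquad g_1=\frac{6-2\xi}N.\tag{5}
$$

If one goes to the mass shell at $d>4$, there is instead a pole with residue $\kappa^2$. The quantity $\kappa$ describes all graphs for the decay in which the photon does not touch the lepton. We ask:

i) What happens to $g_1$, $\kappa_1$ and $\kappa$ at two loops?

ii) How does $C_1$ depend on the pion mass at this order, and does the dependence matter at the level of 0.4 MeV?

## 4. The two-loop graphs

### 4.1 From poles to logarithms

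Write $\int_l=\int d^dl/(2\pi)^d$ and $T(m^2)=\int_l(l^2+m^2)^{-1}$, and let $T=T(M^2)$. In units $M=1$,

$$
\partial T/\partial M^2=(1-\epsilon)T,\qquad T=2\lambda e^{-\epsilon L}\,[1+O(\epsilon^2)].
$$

Up to terms analytic in $M^2$, every contribution of order $e^2p^4$ will take the form

$$
R=(r_0+r_1\epsilon)T^2+\sum_ic_i\,(y_i+y_i'\epsilon)\,T.\tag{6}
$$

The $c_i$ are bare couplings. We include $\lambda$ among them, with $\beta=1$ and $c^r=0$. Expanding in $\epsilon$, the non-local pole $L/\epsilon$ cancels if and only if

$$
\sum_i\beta_iy_i=-4r_0.\tag{7}
$$

This is Weinberg's consistency condition [12,13]. When it holds,

$$
N^2R=r_0L^2+\Big[\sum_iy_ic_i^q-2r_1-\frac12\sum_i\beta_iy_i'\Big]L+\text{const}.\tag{8}
$$

The constant cannot be separated from the counterterm of order $e^2p^4$. Thus the pole parts of the two-loop integrals determine the whole mass dependence. We calculate $r_0$ and $r_1$ directly, so that Eq. (7) serves as a test.

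### 4.2 Pion loops with unequal masses

Let $t_b=T(m_b^2)$, and let $\tau_b$ be the same integral at the physical mass. Put $t=\sum_bt_b$ and $\tau=\sum_b\tau_b$. For a pion of flavour $a$, the one-loop self-energy from Eq. (2) is

$$
\Sigma_a=\tfrac12M^2t+(p^2+M^2-m_a^2)\,t_a,\tag{9}
$$

and the current vertex is $1-\frac12t+t_a+l_4M^2$.

Dressing the tadpoles replaces $t_b$ by $\tau_b-t_b^2$. The six-pion vertex adds $tt_a+2t_a^2$ to $\Sigma'=\partial\Sigma/\partial p^2$. The five-pion current adds $\frac12(tt_a+2t_a^2)-\frac18(t^2+2\sum_bt_b^2)$ to the vertex. Multiplying the vertex by $(1+\Sigma')^{-1/2}$ gives

$$
\begin{aligned}
\frac{\kappa_a}{\sqrt2}={}&1+l_4M^2+\frac{\tau_a-\tau}2+\Big[\frac14\sum_bt_b^2-\frac{t^2}8+\frac{tt_a}4-\frac{5t_a^2}8\Big]-\frac12l_4M^2t_a+Y_a+W_a,\\
Y_a={}&l_1\Big(2u+\frac{4u_a}d\Big)+\frac{2l_2}d\big[u+(d+1)u_a\big],\qquad u_b=m_b^2t_b,\quad u=\sum_bu_b .
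\end{aligned}\tag{10}
$$

Here $W_a=V-\frac12\Sigma_s'$ is the contribution of the sunset graphs, $V$ in the vertex and $\Sigma_s$ in the self-energy.

To evaluate it, use units $m_a=1$. Let the internal momenta be $q_i$, with $\sum q_i=p$, denominators $\mathcal D_i$, and $s_i=(p-q_i)^2+M^2$. Then

$$
\Sigma_s=-\frac12\int_{q_1}\!\int_{q_2}s_1\Big[\sum_b\frac{s_1}{(\mathcal D_1\mathcal D_2\mathcal D_3)_{abb}}+\frac{2s_2}{(\mathcal D_1\mathcal D_2\mathcal D_3)_{aaa}}\Big].
$$

The integral for $p^2V$ is obtained by replacing the overall factor $s_1$ with $p\cdot(p-2q_1)=s_1-\mathcal D_1+\Delta_a$.

Put $x=l^2$ and $\mathcal D=(p+l)^2+1$. Let $B_b(x)$ be the scalar bubble with two masses $m_b$, and define

$$
H=\int_l\frac{B_a}{\mathcal D},\qquad S_b=\int_l\frac{(x+1)^2B_b}{\mathcal D},\qquad E=\tfrac13p^2H+T^2 .
$$

For equal masses, $\sum_is_i=p^2-3\Delta_a+\sum_i\mathcal D_i$. With this identity and permutation symmetry we find, to first order in $\Delta$,

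$$
\begin{aligned}
\Sigma_s&=-\tfrac12\Big[\sum_{b\ne a}(S_b-2\Delta_aE)+\tfrac13(p^2-3\Delta_a)^2H+(3p^2-1-6\Delta_a)T^2\Big],\\
p^2V&=\Sigma_s-\tfrac12\Big[5\Delta_aE+\sum_b(2m_b^2-M^2)t_b^2-2(p^2-\Delta_a)T^2\Big].
\end{aligned}
$$

On the mass shell $p^2=-1$, and with $\hat S_b=S_b+\frac12S_b'$, these combine to

$$
W_a=\frac12\sum_{b\ne a}\hat S_b+\Big(\frac1{12}+\frac56\Delta_a\Big)H'-\Big(\frac14+\frac32\Delta_a\Big)T^2+\frac12\sum_b(2m_b^2-M^2)t_b^2.\tag{11}
$$

Appendix A gives, at equal masses,

$$
\hat S=-\Big(\frac74+\frac{67\epsilon}{48}\Big)T^2,\qquad \frac{\partial\hat S}{\partial m_b^2}=-\Big(\frac92-\frac{7\epsilon}4\Big)T^2,\qquad H'=-\frac\epsilon4T^2 .
$$

Hence $W=-(\frac12+\frac{17}{12}\epsilon)T^2$ at $\Delta=0$. For the charged pion, the derivative of Eq. (11) with respect to $\Delta$ at fixed $m_a$ is $(\frac14-\frac\epsilon{12})T^2$. To hold $M$ fixed instead, we add $(2-2\epsilon)W$. For the neutral pion, $m_a=M$. The results are

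$$
\partial_\Delta W_+=-\Big(\frac34+\frac{23\epsilon}{12}\Big)T^2,\qquad \partial_\Delta W_0=-\Big(\frac12+\frac\epsilon4\Big)T^2.\tag{12}
$$

### 4.3 Photon loops

We may now set $\Delta=0$. We first perform the pion loop in a background field $A_\mu$, and then average over that field.

For the charged pion $\chi$ in the loop, define $t_+=\langle\chi^*\chi\rangle$ and $J_\mu=\mathrm{Im}\langle\chi^*D_\mu\chi\rangle$. Its equation of motion gives $\langle|D\chi|^2\rangle=(\frac12\partial^2-M^2)t_+$. Contracting one pair of fields in Eq. (2) then yields

$$
\begin{aligned}
\mathcal L_{\rm eff}&=(1+t_+)|D\phi|^2+M^2|\phi|^2+|\phi|^2(M^2-\partial^2)\big(t_++\tfrac12t_0\big)-2J_\mu\,\mathrm{Im}(\phi^*D_\mu\phi),\\
j_\mu&=\big(1-\tfrac12t_0\big)D_\mu\phi+\phi\,\partial_\mu t_+-2iJ_\mu\phi .
\end{aligned}\tag{13}
$$

By charge conjugation, $t_+$ is even in $A_\mu$ and $J_\mu$ is odd. The term of $J_\mu$ linear in the field is

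$$
J_\mu=-\frac e2\,x\,\Pi(x)P_{\mu\nu}A_\nu,\qquad \Pi=\frac{(x+4)B(x)-4B(0)}{(d-1)x},\qquad P_{\mu\nu}=\delta_{\mu\nu}-\frac{l_\mu l_\nu}x .
$$

At order $e^2$, the function $t_+$ may be replaced by its photon average, which is a constant. The shift in this constant is the $M^2$ derivative of the two-loop vacuum energy

$$
\frac{e^2}2(d-1)\int_l\Pi=-\frac{e^2}2\,\omega T^2,\qquad \omega=\frac{d-1}{d-3}.
$$

The integral reduces to a Beta function with one Feynman parameter. The shift is therefore $-e^2\omega(1-\epsilon)T^2$. This is exactly the effect of inserting the one-loop mass shift $-e^2\omega T$ in the tadpole, so it is already contained in $\tau_+$.

The $l_6$ vertex combines with $J_\mu$. Put

$$
h(x)=\tfrac12\Pi(x)-l_6,\qquad \mathcal H_\mu=x\,h\,P_{\mu\nu}A_\nu .
$$

To first order in $h$, the pion couples to $A-\mathcal H$, and the current becomes

$$
\partial_\mu\phi-ie(A_\mu-2\mathcal H_\mu)\phi+2ie(2l_5-l_6)D_\nu(F_{\nu\mu}\phi).\tag{14}
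$$

These are the one-loop form factors used in Ref. [4]. The last term in Eq. (14) is conserved up to scaleless integrals and does not contribute to $\kappa$.

What remains without $h$ is scalar QED at the physical mass, multiplied by $f_\pi$. It gives the relative correction $\frac12e^2\omega T$.

For the terms with $h$, we use $\langle\mathcal H_\mu A_\nu\rangle=hP_{\mu\nu}$, which is independent of $\xi$. Let $n=4p_\mu P_{\mu\nu}p_\nu$ and $I(p^2)=\int_lhn/\mathcal D$. The self-energy gains $2e^2I$ plus a constant, and the vertex gains $3e^2I/2p^2$. On the mass shell, the correction to $\kappa$ is thus

$$
-e^2\Big(I'+\frac32I\Big)=e^2\int_lhn\Big[\frac{x+2}{2\mathcal D^2}-\frac1{\mathcal D}\Big].
$$

From now on, $\langle\cdot\rangle$ denotes the average over the directions of $l$, and $G=\langle1/\mathcal D\rangle$. On shell, $n=2\mathcal D-x-4-\mathcal D^2/x$. This relation and an integration by parts in the polar angle give, respectively,

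$$
\langle n/\mathcal D\rangle=1-(x+4)G,\qquad \langle n/\mathcal D^2\rangle=(d-1)(G-1/x).
$$

The correction is therefore $e^2\int_lhf_{\rm I}$, with

$$
f_{\rm I}=\Big[\frac{d+1}2x+d+3\Big]G-\frac{d+1}2-\frac{d-1}x .
$$

Since $\int_lG=T$ and $\int_lxG=-2T$, we have $\int_lf_{\rm I}=2T$. With Eq. (A2),

$$
\int_lhf_{\rm I}=-\Big(\frac{11}{12}-\frac{13\epsilon}{24}\Big)T^2-2l_6T.\tag{15}
$$

### 4.4 Electromagnetic counterterms in pion loops

A tadpole that generates a term $\frac12z(\nabla\pi_a)^2$ changes $\kappa_a/\sqrt2$ by $z/2$. For the charged pion, the terms in Eq. (3) contribute as follows, in units of $e^2$:

- The $k_2$ term gives $-4k_2T$.
- The $\mathcal V^2$ term gives $-(2k_3+k_4)T$.
- The $\mathcal A^2$ term rescales the neutral propagator in $\tau_0$ and gives $-(2k_3-k_4)T$.
- The coupling $k$ rescales $F^2$. At fixed physical masses it gives $\frac k2(1+T)$, and division by $f_\pi$ adds another $\frac k2T$.

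The $k_9$ term multiplies the leading current, so its tadpole cancels in the ratio to $f_\pi$. The second-order contribution to $\kappa/f_\pi$ is

$$
e^2R_k=e^2(k-4k_2-4k_3)\,T.\tag{16}
$$

The coupling in brackets has $\beta=-4Z$.

## 5. The correlator at two loops

We split off the one-loop term, written with physical parameters:

$$
\delta_1=e^2\Big[\frac k2+2k_9+\frac{\omega\,T(M_0^2)}{2M_0^2}\Big]-\frac{\tau_+-\tau_0}{2F_\pi^2}+\lambda\Big(\frac{\Delta_\pi}{F_\pi^2}-\Delta\Big).\tag{17}
$$

The last term makes $\delta_1$ ultraviolet finite. Let $f_\pi/\sqrt2=1+f_1+\dots$, with $f_1=l_4-T$. Up to analytic terms, Eq. (9) and the photon mass shift give

$$
\Delta_\pi-\Delta=-[(3-\epsilon)\Delta+e^2\omega]\,T .
$$

The difference $\kappa/f_\pi-1-\delta_1$ then receives three terms in addition to those of Section 4:

1. Division by $f_\pi$, together with the use of $F_\pi$ in the second term of Eq. (17), gives $-\frac12\Delta(1-\epsilon)Tf_1$.
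2. Subtracting the last term of Eq. (17) gives $\lambda T[(1-\epsilon)\Delta+e^2\omega]$.
3. At equal neutral pion mass, the parameter $M^2$ differs from that of pure QCD. Through $l_4M^2$, this gives $-l_4\Delta(1-\epsilon)T$.

For the charged pion, the $\Delta$ derivative of the square bracket in Eq. (10) is $-\frac12(1-\epsilon)T^2$. That of $Y_+$ is $[2(d+1)l_1+(d+3)l_2]T$. Collecting all terms,

$$
\begin{aligned}
\kappa/f_\pi&=1+\delta_1+\Delta R_Z+e^2(R_\gamma+R_k),\\
R_Z&=-\Big(\frac34+\frac{23\epsilon}{12}\Big)T^2+\big[(10-4\epsilon)l_1+(7-2\epsilon)l_2+(1-\epsilon)(\lambda-2l_4)\big]T,\\
R_\gamma&=-\Big(\frac{11}{12}-\frac{13\epsilon}{24}\Big)T^2+\big[(3+4\epsilon)\lambda-2l_6\big]T .
\end{aligned}\tag{18}
$$

Condition (7) is satisfied in both sectors. For the terms proportional to $\Delta$, including $-2$ from $R_k$, it reads $\frac{10}3+\frac{14}3+1-4-2=3$. For the photon terms it reads $3+\frac23=\frac{11}3$. Equation (8) now gives

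$$
\frac{\kappa^2}{f_\pi^2}=1+\frac{e^2}N\Big\{(6-2\xi)N\lambda+3L-4+k^q+4k_9^q-2Z_\pi(L+1)+2\zeta\big[P_\gamma+2Z_\pi P_Z+c_\kappa\big]\Big\},\tag{19}
$$

where $c_\kappa$ is independent of the quark mass and

$$
\begin{aligned}
P_\gamma&=-\frac{11}{12}L^2+\Big(k^q-4k_2^q-4k_3^q-2l_6^q-\frac{37}{12}\Big)L,\\
P_Z&=-\frac34L^2+\Big(10l_1^q+7l_2^q-2l_4^q+\frac{11}3\Big)L .
\end{aligned}\tag{20}
$$

The remaining pole in Eq. (19) is the infrared singularity of Ref. [5]. For $\zeta\to0$, the equation reduces to the result given there.

Next consider the limit $d\to4$ off the mass shell. The branch point is generated by photon momenta of order $|p^2+M_+^2|/M_+$. In this region $hP_{\mu\nu}$ is suppressed by a factor $x$ relative to the photon propagator, because $h$ is regular at $x=0$. The field strength term in Eq. (14) is transverse and has no pion pole. The graphs of Section 4.2 have only a three-pion cut.

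The leading branch point therefore comes from the scalar QED graph alone, evaluated at the physical mass and multiplied by $f_\pi^2$. It follows that $g_1$ is unchanged and that $\kappa_1/\kappa$ keeps its one-loop form. Explicitly, $\kappa_1^2$ is obtained from Eq. (19) by the replacement

$$
(6-2\xi)N\lambda+3L-4\ \longrightarrow\ -3+\xi(1+L).\tag{21}
$$

## 6. Width for $\pi\to\ell\nu(\gamma)$

It remains to add the graphs in which the photon ends on the lepton, the leptonic counterterms, and real emission. The point-like graphs give their one-loop value with $F\to F_\pi$ and with the physical mass [4]. Since $C_1$ is defined by the limit $m\equiv m_\ell\to0$, we need the other graphs only in that limit.

**Terms with $h$.** Let $q=p_\ell+l$ and $\mathcal D_\ell=q^2+m^2$. Normalize the tree amplitude to $-m\bar uv$, with $\bar u(i\not{p}_\ell+m)=0$ and $\not{p}_\nu v=0$. The vertices of Section 4.3 give

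$$
e^2\int_l\frac h{\mathcal D_\ell}\ \bar u\gamma_\beta(m-i\not{q})\gamma_\alpha v\ \Big[\frac{2(Pp)_\beta\,(p+l)_\alpha}{\mathcal D}-2P_{\alpha\beta}\Big].
$$

In the pion pole term we use $(\not{p}+\not{l})v=\not{q}v$ and $(m-i\not{q})\not{q}=-i\mathcal D_\ell+im(m-i\not{q})$. After division by the tree amplitude, three kernels remain as $m\to0$.

1. The term $-i\mathcal D_\ell$ gives $\frac12\langle n/\mathcal D\rangle$.
2. In the term proportional to $m$, we decompose $l$ along $p$ and $p_\ell$. With $p\cdot p_\ell=-\frac12$ and $\langle1/\mathcal D_\ell\rangle=1/x$, this gives
$$
-\Big\langle\frac{4p_\ell Pp+2l\cdot p-4l\cdot p_\ell}{\mathcal D\mathcal D_\ell}\Big\rangle=\Big\langle\frac2{\mathcal D\mathcal D_\ell}\Big\rangle+G-\frac1x .
$$
3. In the contact term we use $\langle l/\mathcal D_\ell\rangle=-2p_\ell/(dx)$ and $\langle Pp_\ell/\mathcal D_\ell\rangle=(1-1/d)p_\ell/x$. This gives $8(d-1)/(dx)$.

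The relative correction is $e^2\int_lhf_{\rm II}$, with

$$
f_{\rm II}=\frac12-\frac{x+2}2\,G+\Big\langle\frac2{\mathcal D\mathcal D_\ell}\Big\rangle+\frac{7-8/d}x.\tag{22}
$$

One Feynman parameter gives $\int_l(\mathcal D\mathcal D_\ell)^{-1}=-T$, so that $\int_lf_{\rm II}=-2T$. For constant $h$, this agrees with the limit $m\to0$ of the expressions in Section 4.3 of Ref. [4].

**Leptonic counterterms.** For two flavours, $X_1$ and $X_6$ multiply the leading amplitude, and their tadpoles cancel in the ratio to $f_\pi$. After an integration by parts and use of the Dirac equation, the $X_2$ operator coincides with the $X_3$ operator. The part odd in the pion field is proportional to $m\,\sigma\phi$ times a scalar lepton bilinear.

At tree level, this operator gives the relative correction $\frac12e^2X$ [2]. The one-pion matrix element of $\sigma\phi$ is $1-3T$, whereas $f_\pi\propto1-T$ up to analytic terms. The second-order contribution is thus $-e^2XT$. Together with Eq. (A2), we obtain $e^2R_\ell$ with

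$$
R_\ell=-\Big(\frac{25}{12}-\frac{211\epsilon}{72}\Big)T^2+(2l_6-X)\,T.\tag{23}
$$

Condition (7) holds again: $-\frac23+9=\frac{25}3$.

**Local form factors and real photons.** The anomaly and the last term of Eq. (14) enter through one-loop graphs, given in Eqs. (55) and (56) of Ref. [4]. For $m\to0$, their non-analytic contribution to the relative amplitude is

$$
-\frac23(1-\gamma)\frac{e^2\zeta}N\ln\frac{m^2}{\mu^2},\qquad \gamma=N(2l_5-l_6).
$$

The interference of inner bremsstrahlung with structure dependent emission is $\zeta$ times a function of $m^2/M_+^2$. It cancels the logarithm of $m$ in the inclusive width; this is the result $\tilde c_2^{(\pi)}=0$ of Ref. [3]. Its effect is therefore to replace $\ln(m^2/\mu^2)$ by $L$. The square of the structure dependent amplitude is of higher chiral order.

With Eq. (8), the contributions of this section add to $P_\gamma$ the quantity

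$$
P_\ell=-\frac{25}{12}L^2+\Big[2l_6^q-X^q-\frac{211}{36}-\frac23(1-\gamma)\Big]L.\tag{24}
$$

The two-loop term in $\Gamma/\Gamma^{(0)}$ is $(2e^2\zeta/N)(P_\gamma+P_\ell+2Z_\pi P_Z+\text{const})$.

## 7. The answers to the questions in Section 3

**Answer to question i).** The form (5) holds at order $e^2p^4$, with the same exponent $g_1$. The strengths $\kappa$ and $\kappa_1$ are given by Eqs. (19)–(21). In $\kappa^2/f_\pi^2$ and $\kappa_1^2/f_\pi^2$, the two-loop logarithms are the same. They are infrared finite and contain neither $\xi$ nor $k_9^r$.

**Answer to question ii).** Since $\alpha/\pi=4e^2/N$, comparison with Eq. (1) gives

$$
\boxed{\,C_1=C+\frac{Z_\pi}2(L+1)+\zeta\,\big(C_{22}L^2+C_{21}L+C_{20}\big)+O(\zeta^2)\,}\tag{25}
$$

up to logarithms in the remainder, with

$$
\begin{aligned}
C_{22}={}&\frac32+\frac34Z_\pi,\\
C_{21}={}&\frac{173}{36}-\frac\gamma3+2k_2^q+2k_3^q+\frac{X^q-k^q}2-Z_\pi\Big(10l_1^q+7l_2^q-2l_4^q+\frac{11}3\Big).
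\end{aligned}\tag{26}
$$

The first two terms in Eq. (25) are the one-loop result [2]. The constants $C$ and $C_{20}$ are independent of the light quark masses.

The double logarithm contains no free parameter. The single logarithm involves only couplings that already occur at one loop. The separate $l_6$ terms in $P_\gamma$ and $P_\ell$ cancel, so the pion charge radius does not enter it.

For a numerical estimate we take $\mu=770$ MeV, $F_\pi=92.2$ MeV and the following inputs:

- $\bar l_1=-0.4(6)$, $\bar l_2=4.3(1)$ and $\bar l_4=4.4(2)$ [14];
- $\gamma=0.465$ [3];
- $(k_1^r,k_2^r,k_3^r)=(8.4,\,3.4,\,2.7)\times10^{-3}$ [15];
- $X^r=5.6\times10^{-3}$, from the three-flavour estimates of Ref. [16].

Then $\zeta=0.0136$, $Z_\pi=0.81$, $L=-3.48$, $C_{22}=2.11$ and $C_{21}=7.05$. The two logarithms contribute

$$
\zeta C_{22}L^2=+0.35,\qquad \zeta C_{21}L=-0.33 .
$$

At this scale the cancellation is almost complete, and the double logarithm alone would be misleading.

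We assign the uncertainty $1/N$ to each of $k_{1,2,3}^r$ and $X^r$, as suggested for the $k_i^r$ in Ref. [15]. For the unknown constant we assume $|C_{20}|\lesssim|C_{21}|$. One unit of $C_1$ changes the extracted $f_\pi$ by $\alpha f_\pi/2\pi=0.15$ MeV. We find

$$
\delta C_1=0.01\pm0.13_{\rm couplings}\pm0.10_{C_{20}},\qquad \delta f_\pi=(0.002\pm0.024)\ \text{MeV}.\tag{27}
$$

With these inputs, the two-loop effect is an order of magnitude below both the 0.4 MeV due to the mass convention and the 0.2 MeV uncertainty quoted in Ref. [5]. Unlike Eq. (26), this estimate depends on model values of the couplings and on the assumed size of $C_{20}$.

## 8. The neutral pion and effects from $m_d\ne m_u$

Equation (10) also applies to $a=3$. Photon loops then enter only through $\tau_+$. The first two terms listed in Section 5 are doubled, and the square bracket in Eq. (10) has no term linear in $\Delta$. Hence

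$$
R_Z^0=\Big(\frac12-\frac{5\epsilon}4\Big)T^2+\big[(8-4\epsilon)l_1+2l_2+2(1-\epsilon)(\lambda-l_4)\big]T,\qquad R_\gamma^0=2\omega\lambda T .
$$

For the counterterms, write $\sigma+i\pi_3=(1-2|\phi|^2)^{1/2}e^{i\theta}$. Then $\mathcal A=(1-2|\phi|^2)\nabla\theta$, and the tadpoles give $R_k^0=(k-4k_2+4k_3-2k_4)T$.

Condition (7) is satisfied in both sectors. The coupling $F_{\pi^0}$ of the neutral pion to the axial current is

$$
\begin{aligned}
\frac{F_{\pi^0}}{F_\pi}=1+\frac{e^2}N\Big\{&\frac{k^q}2-2k_3^q+k_4^q-2Z_\pi(L+1)\\
&+\zeta\Big[Z_\pi L^2+\big(k^q-4k_2^q+4k_3^q-2k_4^q-4\big)L\\
&\qquad+Z_\pi\Big(16l_1^q+4l_2^q-4l_4^q+\frac{13}3\Big)L+c_0\Big]\Big\},
\end{aligned}\tag{28}
$$

with $c_0$ independent of the quark mass.

The difference $m_d-m_u$ is absent from Eq. (2). At next-to-leading order, it occurs linearly only in the $k_7$ operator, which is proportional to $\sigma$ and is absorbed in the physical masses. Terms of order $e^2(m_d-m_u)$ therefore add analytic contributions to Eqs. (19), (25) and (28), but do not change the logarithms.

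## 9. Summary

We have extended the one-loop analysis of Refs. [2,5] to order $e^2p^4$. The branch point of the axial correlator keeps its exponent, and its strength acquires the logarithms (20). For the leptonic width, Eqs. (25) and (26) give the logarithms that were left out in Refs. [3,4]. Together with those papers, they determine the dependence on the pion and lepton masses at this order, up to local terms. Equation (28) is the corresponding result for the neutral pion.

We have not determined the analytic terms $c_\kappa$, $C_{20}$ and $c_0$, nor improved the estimate of the chiral limit constant $C$. If $C_{20}$ has natural size, the uncertainty of $f_\pi$ from $C_1$ resides in $C$ rather than in the two-loop pion mass dependence.

## Appendix A. The integrals

Let $\Phi$ stand for $B_b$ or $\Pi$, and let $f(x)$ be one of the kernels above. All of them are integrable at $x=0$. The difference $\Phi(x)-\Phi(0)$ is finite as $\epsilon\to0$. At large $x$, one has $\Phi=x^{-\epsilon}\Phi_h+\Phi_s$, with $\Phi_h$ and $\Phi_s$ power series in $1/x$.

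The poles of $\int_lf\,[\Phi-\Phi(0)]$ therefore arise only from the terms of order $x^{-2}$. Over the region $x>1$, the integrals of $x^{-2}$ and $x^{-2-\epsilon}$ are $-T+O(\epsilon)$ and $-T/2+O(\epsilon)$. Consequently

$$
\int_lf\Phi=\Phi(0)\int_lf-T\Big[f\big(\tfrac12\Phi_h+\Phi_s-\Phi(0)\big)\Big]_{x^{-2}}+\text{finite},\tag{A1}
$$

where the bracket denotes the coefficient of $x^{-2}$ at large $x$.

Expansion in $p\cdot l$ gives

$$
G=\sum_jw_j\frac{(p^2x)^j}{(x+p^2+1)^{2j+1}},\qquad w_{0,1,2,3}=1,\ \frac4d,\ \frac{48}{d(d+2)},\ \frac{960}{d(d+2)(d+4)} .
$$

With $y=m_b^2$ and $t_b=y^{1-\epsilon}T$, the bubble obeys

$$
2x(x+4y)\,\partial_xB=[(d-4)x-4y]B+4yB(0),\qquad B(0)=-(1-\epsilon)t_b/y .
$$

The massless bubble fixes the normalization of the homogeneous solution. To the required order in $\epsilon$,

$$
B_h=-(1+\epsilon)T\Big(1+\frac{4y}x\Big)^{1/2-\epsilon},\qquad B_s=2t_b\Big(\frac1x-\frac{w_1y}{x^2}+\frac{w_2y^2}{x^3}-\dots\Big).
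$$

**Photon integrals.** From the definition of $\Pi$,

$$
\Pi(0)=-\frac{1-\epsilon}3T,\qquad \Pi_h=-\frac{1+5\epsilon/3}3\,T\Big(1+\frac4x\Big)^{3/2-\epsilon},\qquad \Pi_s=\frac{2T}x+\dots
$$

If $\int_lf=\varphi_0T$ and $f=\varphi_1/x+\varphi_2/x^2+\dots$, then Eq. (A1) gives

$$
\int_lf\,\Pi=-\Big[(1-\epsilon)\Big(\varphi_1+\frac{\varphi_0}3\Big)+\Big(\frac16-\frac{11\epsilon}{18}\Big)\varphi_2\Big]T^2.\tag{A2}
$$

| | $\varphi_0$ | $\varphi_1$ | $\varphi_2$ | $T^{-2}\int_lf\,\Pi$ |
|---|---|---|---|---|
| $f_{\rm I}$ | $2$ | $\frac32-\frac\epsilon4$ | $-2+\frac{2\epsilon}3$ | $-\frac{11}6+\frac{13\epsilon}{12}$ |
| $f_{\rm II}$ | $-2$ | $\frac92-\frac{3\epsilon}4$ | $2-\frac\epsilon3$ | $-\frac{25}6+\frac{211\epsilon}{36}$ |

**Sunset integrals.** The kernel of $H'$ is $G'=\epsilon/(2x^2)+\dots$, and $\int_lG'=0$. Hence $H'=-\epsilon T^2/4$.

The kernel of $\hat S_b$ has the integral $2T/d$ and the expansion

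$$
(x+1)^2\big(G+\tfrac12G'\big)=x+\Big(1-\frac\epsilon4\Big)+\Big(\frac12+\frac\epsilon4\Big)\frac1x-\Big(\frac12+\frac{5\epsilon}{24}\Big)\frac1{x^2}+\dots
$$

Equation (A1) yields

$$
\begin{aligned}
\frac{\hat S_b}{T^2}={}&\frac{1+\epsilon}2\Big[-\frac12-\frac{5\epsilon}{24}+\Big(1-\frac{3\epsilon}2\Big)y-\Big(2-\frac\epsilon2\Big)y^2+\Big(4+\frac{8\epsilon}3\Big)y^3\Big]\\
&-2y^{1-\epsilon}\Big[\frac12+\frac\epsilon4-\Big(1+\frac\epsilon4\Big)y+\Big(2+\frac{5\epsilon}3\Big)y^2\Big]-\frac\epsilon{24}.
\end{aligned}
$$

The value and the derivative at $y=1$ are those used in Section 4.2.

## Appendix B. Comparison with pure QCD

Condition (7) tests only the double poles. The simple poles of Section 4.2 can be tested against Ref. [9]. In this appendix we expand in the lowest-order mass, so that $L=\ln(M^2/\mu^2)$.

**Two loops.** At $\Delta=0$, Eq. (10) gives the second-order term

$$
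-\Big(\frac54+\frac{11\epsilon}{12}\Big)T^2+\Big[\Big(7+\frac\epsilon2\Big)l_1+(4+\epsilon)l_2-2(1-\epsilon)l_3-\frac{l_4}2\Big]T .
$$

By Eq. (8), its logarithms are

$$
-\tfrac54L^2+\Big(7l_1^q+4l_2^q-2l_3^q-\tfrac12l_4^q+\tfrac{23}{12}\Big)L .
$$

This is the known two-loop result.

**Three loops.** The $l_3$ vertex is a common mass shift $\Delta_b=2l_3M^4$ of all three pions. Our formulae therefore predict the three-loop logarithms linear in $l_3^r$. Per unit shift, the contributions are:

- $\partial_\Delta W_++\frac12\partial_\Delta W_0=-(1+\frac{49}{24}\epsilon)T^2$ from the sunsets;
- $-\frac12(1-\epsilon)T^2$ from the square bracket in Eq. (10);
- $\frac12(3-\epsilon)T^2$ from the one-loop mass shift in $\tau$;
- $[(14-6\epsilon)l_1+(8-2\epsilon)l_2-\frac12(1-\epsilon)l_4]T$ from the $l_i$ vertices;
- $-\epsilon\lambda T$ from the double insertion of $l_3$;
- $-3(1-\epsilon)\lambda T$ from the $p^6$ mass counterterm, fixed by Eq. (9);
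- $-6\lambda T$ from the $p^6$ derivative counterterms, fixed by Eq. (7).

Equation (8) gives no term $l_3^qL^2$, and the single logarithm

$$
l_3^q\Big(\frac{17}2+28l_1^q+16l_2^q-l_4^q\Big)L .
$$

Both statements agree with the coefficients $a^F_{32}$ and $a^F_{31}$ in Eq. (29) of Ref. [9].
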